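\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\newcommand{\ITM}{\mathrm{ITM}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainI}{Main Theorem I}
\newtheorem*{mainII}{Main Theorem II}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\title{A Short Proof of the Density of Stable\\ Interval Translation Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{interval translation map} cuts $[0,1)$ into $r$ intervals and translates each of
them, the images being allowed to overlap. Drach, Staresinic and van Strien proved that, for
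every $r\ge2$, the maps in an open and dense set are stable, are of finite type, and induce a
circle rotation on each component of the attractor. We give a short elementary proof, which
needs neither their transversality theorem nor their characterization of stability. We start
from a map with rational translations and increase all of them slightly, using Kronecker's
theorem to choose the size of the increase. The partition is never moved, so the stable maps
turn out to be dense even among the maps with any given partition.
\end{abstract}

\section{Introduction}

Fix $r\ge2$ and put $I=[0,1)$. A \emph{partition} $\beta$, given by points
$0=\beta_0<\beta_1<\dots<\beta_r=1$, divides $I$ into the intervals
$I_s=[\beta_{s-1},\beta_s)$. Each vector $\gamma$ in the box
$B(\beta)=\prod_{s=1}^r[-\beta_{s-1},1-\beta_s]$ defines an \emph{interval translation map}
(ITM)
\[
T\colon I\to I,\qquad T(x)=x+\gamma_s\quad\text{for }x\in I_s .
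\]
We call $\beta_1,\dots,\beta_{r-1}$ the \emph{discontinuities} of $T$. The pairs
$(\beta,\gamma)$ form the parameter space $\ITM(r)\subset\R^{2r-1}$. The sets $T^n(I)$ decrease
to the \emph{attractor} $X(T)=\bigcap_{n\ge0}T^n(I)$. The map is of \emph{finite type} if this
sequence of sets is eventually constant, and of \emph{infinite type} otherwise.

Boshernitzan and Kornfeld \cite{BK} introduced these maps and found one of infinite type. Their
conjecture that almost every ITM is of finite type has been proved by renormalization for a
two-parameter family \cite{BT}, for double rotations \cite{SIA,BC} and for $r=3$ \cite{Vo}. For
general $r$ it is open. Its topological counterpart was established by Drach, Staresinic and
van Strien in \cite{DSS}, a manuscript later divided into the three papers
\cite{DSSa,DSSb,DSSc}. The purpose of this note is to give a short proof of their theorem.

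\subsection{Stability of ITMs}

Write $\overline X(T)$ for the closure of $X(T)$ in $[0,1]$. The following notion comes from
\cite{DSS}.

\begin{definition}[Stable maps]
A map $T$ is \emph{stable} if, as $\tilde T$ ranges over some neighbourhood of $T$ in $\ITM(r)$,
\begin{enumerate}
\item the set $\overline X(\tilde T)$ stays homeomorphic to $\overline X(T)$ and varies
continuously in the Hausdorff metric;
\item the number of discontinuities of $\tilde T$ outside $\overline X(\tilde T)$ does not
change.
\end{enumerate}
\end{definition}

The stable maps form an open set, denoted by $\mathcal S(r)$.

\subsection{Summary of results}

\begin{mainI}[Density of stable maps]
For every $r\ge2$, the set $\mathcal S(r)$ is dense in $\ITM(r)$. Moreover, for every partition
$\beta$, the vectors $\gamma$ with $(\beta,\gamma)\in\mathcal S(r)$ are dense in $B(\beta)$.
\end{mainI}

\begin{mainII}[Prevalence of finite type]
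There is an open and dense subset of $\ITM(r)$ in which every map $T$ is stable and of finite
type, and the first return map of $T$ to each component of $X(T)$ is a rotation. In particular,
the maps of infinite type are nowhere dense.
\end{mainII}

These are the main results of \cite{DSS}, apart from the statement about a fixed partition,
which appears to be new. The set in Main Theorem II can be taken to be all of $\mathcal S(r)$;
see Corollary~\ref{cor:all}. The proof uses two auxiliary notions.

\begin{definition}[Non-resonant maps and simple maps]
A map $T$ is \emph{non-resonant} if the numbers
\[
\beta_i+\langle k,\gamma\rangle,\qquad 0\le i\le r,\quad k\in\Z^r,
\]
are pairwise distinct. It is \emph{simple} if it is of finite type and the components of $X(T)$
can be grouped into sets $Y$, called \emph{pieces}, each of which satisfies $T(Y)=Y$ and has at
most one discontinuity in its interior.
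\end{definition}

\begin{thmA}[Non-resonant simple maps are dense]
For every partition $\beta$, the vectors $\gamma$ that define a non-resonant simple map are
dense in $B(\beta)$.
\end{thmA}

\begin{thmB}[Non-resonance and finite type imply stability]
A non-resonant map of finite type is stable. If it is simple, then so are all nearby maps in
$\ITM(r)$.
\end{thmB}

\begin{thmC}[Simple maps induce rotations]
If $T$ is simple, then its first return map to each component of $X(T)$ is a rotation.
\end{thmC}

\begin{proof}[Proof of Main Theorems I and II]
The maps given by Theorem A are stable by Theorem B, which proves Main Theorem I. By Theorem B
and the openness of $\mathcal S(r)$, each of them has an open neighbourhood consisting of
simple stable maps. The union of these neighbourhoods is open and dense, and Theorem C applies
to every map in it.
\end{proof}

\subsection{Main idea of the proof}

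The proof in \cite{DSS} starts from an eventually periodic map and removes the coincidences
between the orbits of its discontinuities by successive perturbations. Each step has to keep
the other coincidences under control, and this requires a transversality theorem. We make a
single perturbation and compute its dynamics directly.

Let $F$ have rational translations, so that each of its orbits ends in a cycle. Add $\eps v$ to
the translation vector, where \emph{all entries of $v$ are positive}. An orbit of the new map
follows a cycle of $F$ while drifting slowly to the right, until it steps over a discontinuity.
It then lies in a short interval, which we call a gate, whose length is the drift accumulated
during one turn of the cycle. From there it goes on to the next cycle and the next gate. The
passage between two gates is a shift followed by reduction modulo the length of the second
gate. Kronecker's theorem provides values of $\eps$ for which, along every closed loop of
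gates, all the shifts are very small. The shortest gate of the loop then passes uncut through
the others and returns to itself by a rotation. The orbits of these shortest gates make up the
attractor.

\subsection{Relation to earlier work}

The idea of starting from rational translations is taken from \cite{DSS}. The stability of
finite type maps with rationally independent parameters is also proved there
\cite[Section 7]{DSS}, by means of the transversality theorem and the characterization of
stability. Theorem B is a version of this fact with a direct proof. We neither use nor reprove
those two theorems, and no result of \cite{DSS,DSSa,DSSb,DSSc} is assumed.

All that remains of transversality is Lemma~\ref{lem:counts}, which compares two periodic
orbits. Its proof is the classical exchange argument for the rearrangement inequality
\cite[Chapter X]{HLP}. A related statement for discrete interval exchanges appears in
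\cite{FZ}. Adjusting the twists of several periodic cylinders at once by Kronecker's theorem is
a familiar device for translation surfaces; see for instance \cite{SW}. The proof of Theorem C
is the usual argument for first return maps of interval exchanges.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation. Theorems A, B and C are proved in
Sections~\ref{sec:A}, \ref{sec:B} and~\ref{sec:C}, respectively, and the three proofs are
independent of each other.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

The \emph{itinerary} of a point is the sequence of indices $s$ of the intervals $I_s$ visited
by its orbit. For $D>0$, we write $t\bmod D$ for the representative of $t$ in $[0,D)$. A
\emph{rotation} of a half-open interval of length $D$ is a map of the form
$u\mapsto(u+c)\bmod D$, where $u$ is the distance from the left endpoint. The identity counts
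as a rotation.

\begin{theorem}[Kronecker, {\cite[Theorem 444]{HW}}]\label{thm:kronecker}
If $\omega_1,\dots,\omega_m\in\R$ are linearly independent over $\Q$, then for every $t_0$ the
points $(t\omega_1,\dots,t\omega_m)$ with real $t>t_0$ are dense in $\R^m/\Z^m$.
\end{theorem}

A set is \emph{elementary} if it is a finite union of intervals of the form $[a,b)$. Its
\emph{endpoints} are those of its components. Elementary sets are closed under finite unions,
intersections and differences. For an elementary set $A\subset I$, the image
\begin{equation}\label{eq:image}
T(A)=\bigcup_{s=1}^r\bigl((A\cap I_s)+\gamma_s\bigr)
\end{equation}
is again elementary. An elementary set contains the limits of its decreasing sequences, and it
is empty if it has length zero.

\subsection{Invariant sets}

\begin{lemma}\label{lem:bij}
If $Y$ is elementary and $T(Y)=Y$, then $T$ is a length-preserving bijection of $Y$.
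\end{lemma}

\begin{proof}
The elementary sets $(Y\cap I_s)+\gamma_s$ have union $Y$, and their lengths add up to the
length of $Y$. Hence they are disjoint.
\end{proof}

In \cite{DSS} the set $\overline X(T)$ is also referred to as the non-wandering set. Although
we do not use this, it is easy to check for a map of finite type, say with $X(T)=T^m(I)$. The
points of $\overline X(T)\cap I$ are non-wandering by Lemma~\ref{lem:bij} and Poincar\'e
recurrence. Any other point of $I$ has a neighbourhood $U$ that misses $X(T)$, and therefore
misses $T^n(U)$ for $n\ge m$. For $0<n<m$, the displacement $T^n(x)-x$ takes finitely many
values on $U$, and none is zero because periodic points lie in $X(T)$. So a smaller
neighbourhood is wandering.

\section{Rational maps can be approximated by simple maps}\label{sec:A}

Fix a partition $\beta$ and a non-empty open subset $W$ of the interior of $B(\beta)$. To prove
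Theorem A, we must find a vector $\gamma\in W$ that defines a non-resonant simple map.

\subsection{Cycles and their exits}

A number in $(0,1)$ lies in $\frac1q\Z$ for at most one prime $q$. So we can choose a prime $q$
so large that $\beta_1,\dots,\beta_r$ are pairwise incongruent modulo $1/q$ and $W$ contains a
vector $\alpha\in\frac1q\Z^r$. Let $F$ be the map with parameters $(\beta,\alpha)$. Each orbit
of $F$ has at most $q$ points, and $\sup F(I)<1$ because $\alpha$ is interior to $B(\beta)$. Put
\[
Z=\{\beta_1,\dots,\beta_r\}+\tfrac1q\Z ,
\]
and let $\rho>0$ be the least distance between distinct points of $Z$. Then
$\frac1q\Z\subset Z$, and $F$ maps $Z\cap I$ into itself. By a \emph{cycle} we mean a periodic
orbit of $F$ in $Z\cap I$. The \emph{counting vector} of a periodic orbit $P$ is
$k(P)=(|P\cap I_1|,\dots,|P\cap I_r|)$.

For $y\in I_s$, let $g(y)=\beta_s-y$ be the room to the right of $y$. We have
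\begin{equation}\label{eq:room}
g(y)\ge\rho\ \text{ for }y\in Z\cap I,\qquad
|g(y)-g(y')|\ge\rho\ \text{ for }y\ne y'\text{ in the same cycle.}
\end{equation}
For the second inequality, let $y\in I_s$ and $y'\in I_{s'}$. Then $g(y)-g(y')$ is the
difference of the points $\beta_s$ and $\beta_{s'}+y-y'$ of $Z$. If these were equal, then
$\beta_s$ and $\beta_{s'}$ would be congruent modulo $1/q$, giving $s=s'$ and $y=y'$.

Thus $g$ attains its minimum over a cycle $P$ at a single point $z=z(P)$. We call the index $j$
with $z\in I_j$ the \emph{exit} of $P$, and we let $E$ be the set of exits of all cycles. For
$0\le t<g(z)$, the translate $P+t$ is a periodic orbit that visits the same intervals as $P$.
So every point of $[z,\beta_j)$ is periodic, with counting vector $k(P)$. This has two
consequences. First, $j<r$, since $[z,\beta_j)\subset F(I)$. Second, $k(P)$ depends only on the
exit $j$, and we denote it by $k_j$. Note that $\langle k_j,\alpha\rangle=0$.

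\begin{lemma}[Counting vectors]\label{lem:counts}
No two of the vectors $k_j$, $j\in E$, are proportional.
\end{lemma}

\begin{proof}
Let $P$ and $P'$ be cycles with proportional counting vectors, so that
$|P'|\,k(P)=|P|\,k(P')$. List each point of $P$ exactly $|P'|$ times and each point of $P'$
exactly $|P|$ times:
\[
x_1\le\dots\le x_N,\qquad y_1\le\dots\le y_N .
\]
The two lists have equally many terms in each $I_s$. Hence $x_n$ and $y_n$ lie in the same
interval, and $F(x_n)-F(y_n)=x_n-y_n$. Since $F$ permutes each list, the pairs
$(F(x_n),F(y_n))$ form a matching of the two lists with the same sum of squared differences as
the increasing matching $(x_n,y_n)$.

Viewed as a multiset of pairs, the increasing matching is the only one that minimizes this sum.
Indeed, any other contains pairs $(x,y')$ and $(x',y)$ with $x<x'$ and $y<y'$, and exchanging
partners lowers the sum by $2(x'-x)(y'-y)$. Therefore $F\times F$ preserves the set of pairs
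$(x_n,y_n)$, and so $x_1$ and $y_1$ have the same itinerary. It follows that $P'$ is a translate
of $P$, with corresponding points in the same intervals. Hence $P$ and $P'$ have the same exit.
\end{proof}

\subsection{Drifting to a gate}

Let $v\in(0,1)^r$ and $0<\eps<\rho/(2q)$ be such that $\gamma=\alpha+\eps v$ lies in $W$. Both
will be specified in Subsection~\ref{subsec:proofA}. Let $T$ be the map with parameters
$(\beta,\gamma)$, and put $L=1/(\eps\min_s v_s)$. For $j\in E$, define
\[
D_j=\langle k_j,v\rangle\in(0,q),\qquad G_j=[\beta_j,\beta_j+\eps D_j)\subset I_{j+1}.
\]
We call $G_j$ a \emph{gate}, and we call $u\in[0,D_j)$ the \emph{coordinate} of its point
$\beta_j+\eps u$.

The $F$-orbit of a point $y\in Z\cap I$ ends in a cycle $P$. Let $j(y)$ be the exit of $P$, and
let $w(y)=g(z(P))>0$. Neither depends on $v$ or $\eps$.

\begin{lemma}[Drift Lemma]\label{lem:drift}
Let $y\in Z\cap I$ and $j=j(y)$. There is a number $a(y)$, independent of $\eps$, with the
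following property. For every $x=y+\eps u$ with $0\le u<q$, there is a time $1\le N\le L$ such
that $T^N(x)$ is the point of $G_j$ with coordinate
\[
\bigl(u+a(y)-w(y)/\eps\bigr)\bmod D_j ,
\]
and none of $T(x),\dots,T^{N-1}(x)$ is a discontinuity.
\end{lemma}

\begin{proof}
Let $P$ be the cycle reached by $y$, and write $p=|P|$, $z=z(P)$ and $w=w(y)=\beta_j-z$. The
$F$-orbit of $y$ visits $z$ exactly at the times $m,m+p,m+2p,\dots$, for some $m<q$. Let
$s_0,s_1,\dots$ be the $F$-itinerary of $y$, and put
\[
a(y)=v_{s_0}+\dots+v_{s_{m-1}},\qquad e_n=\eps\,(u+v_{s_0}+\dots+v_{s_{n-1}}).
\]
The sequence $e_n$ is strictly increasing, $e_m<2q\eps<\rho\le w$, and $e_n$ grows by
$\eps D_j$ between consecutive visits to $z$. Let $N>m$ be the first visit to $z$ at which
$e_N\ge w$. Then
\begin{equation}\label{eq:overshoot}
w\le e_N<w+\eps D_j<w+\rho .
\end{equation}
We claim that $e_n<g(F^n(y))$ for all $n<N$. By \eqref{eq:room} and \eqref{eq:overshoot}:
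\begin{itemize}
\item if $n\le m$, then $e_n<\rho\le g(F^n(y))$;
\item if $n>m$ and $F^n(y)=z$, then $e_n<w=g(z)$ by the choice of $N$;
\item if $n>m$ and $F^n(y)\ne z$, then $e_n<w+\rho\le g(F^n(y))$.
\end{itemize}
So for $n<N$ the point $F^n(y)+e_n$ lies in $I_{s_n}$, and it lies in the interior when $n>0$.
By induction, $T^n(x)=F^n(y)+e_n$ for all $n\le N$. In particular,
$T^N(x)=z+e_N=\beta_j+(e_N-w)$. By \eqref{eq:overshoot} this point lies in $G_j$, and its
coordinate $(e_N-w)/\eps$ is congruent modulo $D_j$ to $(e_m-w)/\eps=u+a(y)-w/\eps$. Finally,
$N/L\le e_N=T^N(x)-z<1$.
\end{proof}

\begin{corollary}\label{cor:enter}
Every $T$-orbit enters a gate within $2L+1$ steps.
\end{corollary}

\begin{proof}
If $x\in I$ has $T$-itinerary $s_0,s_1,\dots$, then $T^n(x)$ is congruent modulo $1/q$ to
$x+\eps(v_{s_0}+\dots+v_{s_{n-1}})$. The latter sequence increases in steps of size between
$1/L$ and $\eps$, so it enters $[1,1+\eps)$ at some time $n\le L+1$. As $\eps<1/q$, we then have
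$T^n(x)=y+\eps u$ with $y\in\frac1q\Z\cap I$ and $0\le u<1$, and Lemma~\ref{lem:drift} applies.
\end{proof}

\subsection{Proof of Theorem A}\label{subsec:proofA}

Define $\sigma\colon E\to E$ by $\sigma(i)=j(\beta_i)$. Lemma~\ref{lem:drift} with $y=\beta_i$
carries each point of $G_i$ along its orbit to $G_{\sigma(i)}$. We call this a \emph{passage}.
In coordinates it is the map
\begin{equation}\label{eq:passage}
u\longmapsto(u+c_i)\bmod D_{\sigma(i)},\qquad\text{where }
c_i=\bigl(a(\beta_i)-w(\beta_i)/\eps\bigr)\bmod D_{\sigma(i)} .
\end{equation}
We call the periodic orbits of $\sigma$ \emph{loops}, and we let $E_0$ be their union. The map
$\sigma$ does not depend on $v$ or $\eps$.

\medskip\noindent\underline{Step 1: Choice of $v$.}
Consider the rational functions on $\R^r$
\[
\omega_i(v)=\frac{w(\beta_i)}{\langle k_{\sigma(i)},v\rangle},\qquad i\in E_0 .
\]
Since $\sigma$ is injective on $E_0$, Lemma~\ref{lem:counts} shows that they have their poles
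on distinct hyperplanes. So each non-trivial integer combination of them is a non-zero rational
function, and it vanishes only on a set of measure zero. We can therefore choose $v\in(0,1)^r$
such that the numbers $\omega_i(v)$ are linearly independent over $\Q$, and such that the same
is true of $v_1,\dots,v_r$. The second condition makes the numbers $D_j$ pairwise distinct. Fix
$\kappa>0$ with $r\kappa<|D_i-D_j|$ for all distinct $i,j\in E$.

\medskip\noindent\underline{Step 2: Choice of $\eps$.}
Modulo $1$, the number $c_i/D_{\sigma(i)}$ equals $a(\beta_i)/D_{\sigma(i)}-\omega_i(v)/\eps$.
By Theorem~\ref{thm:kronecker} with $t=1/\eps$, there are arbitrarily small $\eps>0$ such that
\begin{equation}\label{eq:small}
0<c_i<\kappa\qquad\text{for all }i\in E_0 .
\end{equation}
This is an open condition on $\eps$. On the other hand, a coincidence
$\beta_i+\langle k,\gamma\rangle=\beta_{i'}+\langle k',\gamma\rangle$ with $(i,k)\ne(i',k')$
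requires $k\ne k'$. It then holds for only one value of $\eps$, because
$\langle k-k',v\rangle\ne0$. Avoiding these countably many values, we choose $\eps<\rho/(2q)$
such that $\gamma\in W$, condition \eqref{eq:small} holds, and $T$ is non-resonant.

\medskip\noindent\underline{Step 3: $T$ is of finite type.}
Call $i\in E_0$ \emph{narrow} if $G_i$ is the shortest gate of its loop. Let $i$ be narrow, let
$\ell<r$ be the length of its loop, and follow the point of $G_i$ with coordinate $u$ through
$\ell$ passages. For $1\le n<\ell$, condition \eqref{eq:small} gives
\[
0<u+c_i+c_{\sigma(i)}+\dots+c_{\sigma^{n-1}(i)}<D_i+r\kappa<D_{\sigma^n(i)} .
\]
So the first $\ell-1$ passages involve no reduction in \eqref{eq:passage}, and they end at
points with positive coordinate, which are not discontinuities. After the last passage the
point is back in $G_i$, with coordinate
\[
R_i(u)=(u+c_i+c_{\sigma(i)}+\dots+c_{\sigma^{\ell-1}(i)})\bmod D_i .
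\]
Thus the round trip is a rotation of $G_i$.

Put $Y_i=\bigcup_{n\ge0}T^n(G_i)$. A round trip takes between $1$ and $rL$ steps, so the terms
with $n\le rL$ suffice, and $Y_i$ is elementary. Since $R_i$ is onto, $T(Y_i)=Y_i$. By the
previous paragraph and Lemma~\ref{lem:drift}, the only discontinuity in $Y_i$ is $\beta_i$.

Let $Y$ be the union of the sets $Y_i$ over all narrow $i$. By Corollary~\ref{cor:enter}, every
orbit enters a gate in bounded time, and fewer than $r$ passages then take it to a gate with
narrow index. Hence for all large $n$ we have $T^n(I)\subset Y=T^n(Y)\subset T^n(I)$. So $T$ is
of finite type and $X(T)=Y$.

\medskip\noindent\underline{Step 4: $T$ is simple.}
It remains to show that the sets $Y_i$ are disjoint and have no common endpoints, since each of
them is then a union of components of $X(T)$.

The endpoints of $G_i$ are $\beta_i$ and $\beta_i+\eps D_i=\beta_i+\langle k_i,\gamma\rangle$,
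and the iterates of $G_i$ are cut only at $\beta_i$. So all endpoints of $Y_i$ have the form
$\beta_i+\langle k,\gamma\rangle$ with $k\in\Z^r$. By non-resonance, different sets $Y_i$ share
no endpoint. Non-resonance also excludes periodic points, so the rotations $R_i$ have dense
orbits. If $x\in Y_i\cap Y_j$, then the orbit of $x$ stays in $Y_i$ and accumulates on $\beta_j$
from the right. Hence $\beta_j\in Y_i$, and so $i=j$. \qed

\section{Non-resonant maps of finite type are stable}\label{sec:B}

\begin{proof}[Proof of Theorem B]
Let $T$ be non-resonant, and call the numbers $x=\beta_i+\langle k,\gamma\rangle$ \emph{marked}.
A marked number determines $i$ and $k$. So for a map $\tilde T$ with parameters
$(\tilde\beta,\tilde\gamma)$ it has a well-defined \emph{continuation}
$\tilde x=\tilde\beta_i+\langle k,\tilde\gamma\rangle$, which depends continuously on
$\tilde T$. Any finite set of marked numbers keeps its order when $\tilde T$ is close to $T$.

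Call an elementary set $A$ marked if its endpoints are marked, and define $\tilde A$ by
continuing these endpoints. The union and the intersection of two elementary sets are read off
from the order of their endpoints. Hence, for given marked sets $A,A'$ and all $\tilde T$ close
enough to $T$,
\[
\widetilde{A\cup A'}=\tilde A\cup\tilde A',\qquad
\widetilde{A\cap A'}=\tilde A\cap\tilde A',\qquad
\widetilde{A+\gamma_s}=\tilde A+\tilde\gamma_s .
\]
The sets $I$ and $I_s$ are marked, and they continue to $I$ and to the partition intervals of
$\tilde T$. By \eqref{eq:image}, if $A\subset I$ is marked, then $T(A)$ is marked and
\begin{equation}\label{eq:cont}
\widetilde{T(A)}=\tilde T(\tilde A)\qquad\text{for all $\tilde T$ close enough to $T$.}
\end{equation}

Now suppose that $T^n(I)=T^{n+1}(I)=X$. Applying \eqref{eq:cont} to $A=I,T(I),\dots,T^n(I)$, we
obtain a neighbourhood $\mathcal U$ of $T$ on which
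$\tilde T^n(I)=\tilde T^{n+1}(I)=\tilde X$. So every $\tilde T\in\mathcal U$ is of finite type,
with $X(\tilde T)=\tilde X$. Shrink $\mathcal U$ so that the finite set formed by the endpoints
of $X$ and the points $\beta_i$ keeps its order. Then $\overline X(\tilde T)$ consists of a
fixed number of disjoint non-degenerate closed intervals with continuously varying endpoints,
and it contains $\tilde\beta_i$ exactly when $\overline X(T)$ contains $\beta_i$. Thus $T$ is
stable.

If $T$ is simple, apply \eqref{eq:cont} also to each piece $Y$, to get
$\tilde T(\tilde Y)=\tilde Y$ on a smaller neighbourhood. Since the order is kept, $\tilde Y$ is
a union of components of $\tilde X$ with at most one discontinuity in its interior. So
$\tilde T$ is simple.
\end{proof}

\section{Return maps are rotations}\label{sec:C}

\subsection{Simple maps}

\begin{proof}[Proof of Theorem C]
Let $J$ be a component of $X(T)$, and let $Y$ be the piece containing it. By
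Lemma~\ref{lem:bij}, $T$ is a length-preserving bijection of $Y$. Call $x\in J$ a \emph{cut
point} if, for some $n\ge0$, the point $T^n(x)$ is a discontinuity in the interior of $Y$ and
$T^l(x)\notin J$ for $1\le l\le n$. There is at most one cut point. Indeed, if $x$ and $x'$ are
cut points with times $n\le n'$, then they reach the same discontinuity. Injectivity gives
$T^{n'-n}(x')=x\in J$, so $n=n'$ and $x=x'$.

Cutting $J$ at this point, if it exists, gives at most two half-open intervals. Let $J'$ be one
of them. By Poincar\'e recurrence there is a least $n\ge1$ such that $T^n(J')$ meets $J$.
Suppose that $T^l$ is a translation on $J'$ for some $l<n$. Since $J'$ has no cut point in its
interior, $T^l(J')$ has no discontinuity in its interior, so $T^{l+1}$ is a translation on $J'$
as well. By induction, $T^n$ translates $J'$ onto an interval in $X(T)$. This interval meets the
component $J$, so it lies in $J$.

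The first return map to $J$ is therefore defined everywhere, and it is a translation on each of
at most two intervals. Being injective, it either fixes these intervals or exchanges them. In
both cases it is a rotation.
\end{proof}

\subsection{Arbitrary stable maps}

The Main Theorems are now proved. To identify the set in Main Theorem II with $\mathcal S(r)$,
we use a theorem of Schmeling and Troubetzkoy \cite[Theorem 2.1]{ST}: an ITM is of finite type
if and only if its attractor is a finite union of intervals.

\begin{corollary}\label{cor:all}
Every stable map $T$ is simple. In particular, it is of finite type and its first return map to
each component of $X(T)$ is a rotation.
\end{corollary}

\begin{proof}
By Theorem A there are simple maps $T_n\to T$. By stability, for large $n$ the sets
$\overline X(T)$ and $\overline X(T_n)$ consist of the same finite number of disjoint
non-degenerate closed intervals, and Hausdorff continuity makes the endpoints converge. Like
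each $T^m(I)$, the set $X(T)$ contains the limits of its decreasing sequences. So it differs
from $\overline X(T)$ at most by the right endpoints of these intervals. By \cite{ST}, $T$ is of
finite type, and hence $X(T)$ is elementary.

Number the components of $X(T_n)$ from left to right, and pass to a subsequence along which they
are grouped into pieces in the same way. Group the components of $X(T)$ likewise. Each
resulting set $Y$ is a limit of pieces of $T_n$, so it has at most one discontinuity in its
interior. By \eqref{eq:image}, the length of the symmetric difference of $T(Y)$ and $Y$ is a
continuous function of the parameters and of the endpoints of $Y$. So this length is zero, and
$T(Y)=Y$ because both sets are elementary.
\end{proof}

\end{document}
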